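# A short proof that primitive axial algebras are of Jordan type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowen and Segev proved that, in a not necessarily commutative algebra generated by primitive axes, every primitive axis is of Jordan type, and that two primitive axes generate an algebra of dimension at most 3. We prove both statements in about a page, starting from the definitions. The main observation is that the odd part of one axis $a$ with respect to another is either zero or an eigenvector of $w\mapsto aw-wa$. The proof also removes the hypothesis that the characteristic is not 2.

## 1. Introduction

Let $A$ be an algebra over a field $F$. It need not be associative, commutative, unital or finite-dimensional. Angle brackets $\langle\ \rangle$ denote linear span. For a nonzero idempotent $a\in A$ put
$$A_{\mu,\nu}=A_{\mu,\nu}(a)=\{w\in A:\ aw=\mu w,\ wa=\nu w\}.$$

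**Definition** (Rowen and Segev [RS1, RS2, RS3]). Let $\lambda,\delta\in F\setminus\{0,1\}$. The idempotent $a$ is a *primitive axis of type* $(\lambda,\delta)$ if
$$A=\overbrace{Fa\oplus A_{0,0}}^{++}\ \oplus\ \overbrace{A_{0,\delta}}^{+-}\ \oplus\ \overbrace{A_{\lambda,0}}^{-+}\ \oplus\ \overbrace{A_{\lambda,\delta}}^{--}$$
and this decomposition is a $\mathbb Z_2\times\mathbb Z_2$-grading of $A$. The axis is *of Jordan type* if $A_{\lambda,0}=A_{0,\delta}=0$.

Write $L_a$ and $R_a$ for left and right multiplication by $a$. The existence of the decomposition says exactly that $L_a$ and $R_a$ commute, are annihilated by $t(t-1)(t-\lambda)$ and $t(t-1)(t-\delta)$ respectively, and both have 1-eigenspace $Fa$. Different axes may have different types, and $A_{0,0}$ is not assumed to be a subalgebra.

**Theorem.** *Let $F$ be any field.*

1. *If $A$ is generated by two primitive axes $a,b$, then $A=\langle a,b,ab\rangle$. In particular $\dim A\le 3$.*
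2. *If $A$ is generated by a set of primitive axes, then every primitive axis of $A$ is of Jordan type.*

### Previous work

For $\operatorname{char}F\ne2$ this is the Main Theorem of Rowen and Segev [RS3]. The dimension bound for commutative algebras of Jordan type is due to Hall, Rehren and Shpectorov [HRS]. The proof of Rowen and Segev extends over three papers.

* [RS1] classifies the two-generated algebras that have dimension 2 or whose generating axes are of Jordan type.
* [RS2] shows that an algebra generated by primitive axes is spanned by primitive axes, that two primitive axes generate an algebra of dimension at most 5, and that in dimension 3 they are of Jordan type.
* [RS3] excludes dimensions 4 and 5. It derives a system of equations among the products of the components of $b$ with respect to $a$. Using Miyamoto involutions and the earlier classification, it reduces to the case where all four type parameters are equal, and reaches a contradiction there. Part 2 is then deduced from part 1, the classification and the spanning theorem.

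The later papers [RS4, RS5] quote the result, and [RS5, §1] describes it as obtained "with considerable effort". I know of no other proof.

### What is new

We prove part 2 first, directly, and part 1 then takes a few lines. The proof uses no earlier result. In particular it needs no preliminary dimension bound, classification, spanning theorem, Seress lemma or Miyamoto involution. It makes no case distinction on the dimension or on the types. It also covers characteristic 2, which is excluded in [RS3].

Comparing homogeneous components is standard in this subject and is used throughout the papers just cited. The two relations (4) below can be recovered by adding component equations in [RS3, Lemmas 2.4 and 2.5], with $a$ and $b$ interchanged. The new step is to read them as statements about the operators $L_a-R_a$ and $L_a+R_a$, whose eigenvalues then finish the argument.

Sections 2 and 3 contain the whole proof. Section 4 is a supplement on the resulting list of two-generated algebras.

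## 2. Immediate consequences of the definition

Let $a$ be a primitive axis of type $(\lambda,\delta)$. Write $w\in A$ as
$$w=\varphi_a(w)a+w_{0,0}+w_{0,\delta}+w_{\lambda,0}+w_{\lambda,\delta},\qquad \varphi_a(w)\in F,\quad w_{\mu,\nu}\in A_{\mu,\nu}.$$
Then
$$aw=\varphi_a(w)a+\lambda(w_{\lambda,0}+w_{\lambda,\delta}),\qquad wa=\varphi_a(w)a+\delta(w_{0,\delta}+w_{\lambda,\delta}).\tag{1}$$
Hence $a(aw)-\lambda\,aw$ and $(wa)a-\delta\,wa$ are multiples of $a$, so
$$a(aw)\in\langle a,aw\rangle,\qquad (wa)a\in\langle a,wa\rangle.\tag{2}$$

The first sign, the second sign and the product of the two signs each give a $\mathbb Z_2$-grading of $A$ in which $a$ is even.

* The *left grading* of $a$ has odd part $A_{\lambda,0}\oplus A_{\lambda,\delta}$.
* The *right grading* of $a$ has odd part $A_{0,\delta}\oplus A_{\lambda,\delta}$.
* The third grading is $A=J\oplus N$, with even and odd parts
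$$J=Fa\oplus A_{0,0}\oplus A_{\lambda,\delta},\qquad N=A_{\lambda,0}\oplus A_{0,\delta}.$$

Thus $J$ is a subalgebra, $NN\subseteq J$, and $a$ is of Jordan type exactly when $J=A$.

The operators $D=L_a-R_a$ and $S=L_a+R_a$ act on the five summands by the following scalars. The first three summands make up $J$ and the last two make up $N$.

| | $Fa$ | $A_{0,0}$ | $A_{\lambda,\delta}$ | $A_{\lambda,0}$ | $A_{0,\delta}$ |
|---|:-:|:-:|:-:|:-:|:-:|
| $D$ | $0$ | $0$ | $\lambda-\delta$ | $\lambda$ | $-\delta$ |
| $S$ | $2$ | $0$ | $\lambda+\delta$ | $\lambda$ | $\delta$ |

In particular both operators preserve $J$ and $N$. Since $\lambda,\delta\notin\{0,1\}$, the table gives three facts.

* **(E1)** If $Dw\in Fw$, then $w\in J$ or $w\in N$. Indeed, the sets $\{0,\lambda-\delta\}$ and $\{\lambda,-\delta\}$ are disjoint.
* **(E2)** If $w\in N$ and $Sw=w$, then $w=0$. Indeed, $1\notin\{\lambda,\delta\}$.
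* **(E3)** If $Dw\in J$, then $w\in J$. Indeed, $D$ is injective on $N$.

## 3. Proof of the Theorem

**Lemma.** *Let $a$ and $b$ be primitive axes of $A$, and let $J$ be the subalgebra defined above for $a$. Then $b\in J$.*

*Proof.* The symbols $J,N,D,S$ always refer to $a$. Let $b$ have type $(\lambda',\delta')$ and put $\beta=\varphi_b(a)$. Let $v$ and $v'$ be the odd parts of $a$ in the left and right gradings of $b$, respectively. Applying (1) to the axis $b$ gives
$$ba=\beta b+\lambda'v,\qquad ab=\beta b+\delta'v'.\tag{3}$$

We first show that $v\in J$. Work in the left grading of $b$ and write $a=u+v$, so that $b$ and $u$ are even and $v$ is odd. By (3) and $\lambda'\neq0$,
$$W:=\langle b,u,v\rangle=\langle a,b,ba\rangle.$$
The second description and (2) show that $Wa\subseteq W$. In particular $va=vu+v^2$ lies in $\langle b,u,v\rangle$. Taking odd parts here and in the equation $a^2=a$ gives
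$$vu=\mu v\ \text{ for some }\mu\in F,\qquad\qquad uv+vu=v.\tag{4}$$
So $va=\mu v+v^2$ and $av=(1-\mu)v+v^2$. Subtracting and adding,
$$Dv=(1-2\mu)v,\qquad Sv-v=2v^2.\tag{5}$$

By the first equation and (E1), either $v\in J$ or $v\in N$. If $v\in N$, the second equation has its left side in $N$ and its right side in $NN\subseteq J$. Both sides therefore vanish, and $v=0$ by (E2). So $v\in J$ in either case.

Passing to the opposite algebra keeps $a$ and $b$ primitive axes, now of types $(\delta,\lambda)$ and $(\delta',\lambda')$. It leaves $J$ unchanged and interchanges the left and right gradings of $b$. Hence $v'\in J$ as well. Now (3) gives
$$Db=ab-ba=\delta'v'-\lambda'v\in J,$$
and $b\in J$ by (E3). $\square$

**Proof of part 2.** Let $a$ be any primitive axis of $A$. By the Lemma, its subalgebra $J$ contains all the generating axes. Hence $J=A$, so $a$ is of Jordan type. $\square$

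**Proof of part 1.** By the Lemma, $b=\alpha a+c+z$ with $\alpha\in F$, $c\in A_{0,0}(a)$ and $z\in A_{\lambda,\delta}(a)$. Since $ab=\alpha a+\lambda z$ and $ba=\alpha a+\delta z$,
$$U:=\langle a,c,z\rangle=\langle a,b,ab\rangle=\langle a,b,ba\rangle.$$
The first description gives $aU+Ua\subseteq U$. The third, with (2) applied to the axis $b$, gives $bU\subseteq U$. So $U$ contains
$$bc=c^2+zc\qquad\text{and}\qquad bz-\alpha\lambda z=z^2+cz.$$

In the left grading of $a$, the elements $c^2,z^2$ are even and $zc,cz$ are odd. As $U$ is spanned by homogeneous vectors, it contains the even and odd parts of each of its elements. Hence $c^2,zc,z^2,cz\in U$. Thus $U$ is a subalgebra containing $a$ and $b$, and $U=A$. $\square$

## 4. Supplement: the two-generated algebras

Part 1 of the Main Theorem of [RS3] ends by noting that the earlier classification now applies. The same holds here. By [RS1, Theorem B], an algebra generated by two primitive axes of Jordan type in characteristic not 2 is either a commutative primitive axial algebra of Jordan type as in [HRS], or one of the algebras (a), (b) below. By our Theorem the Jordan type hypothesis is automatic.

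The relations above also give the noncommutative part of this list directly, and complete the classification in characteristic 2.

**Proposition.** *Let $F$ be any field, and let $A$ be generated by primitive axes $a,b$ of types $(\lambda,\delta)$ and $(\lambda',\delta')$.*

*If $ab=ba$, then $A$ is commutative. If moreover $\operatorname{char}F=2$, then $A\cong F$ or $A\cong F\times F$.*

*If $ab\ne ba$, then $\lambda\neq\delta$, $\lambda+\delta=1$, and one of the following holds.*

* *(a) $A$ has basis $a,b$, with $ab=\delta a+\lambda b$ and $ba=\lambda a+\delta b$.*
* *(b) $A$ has basis $a,b,z$, with $z^2=0$, $\ ab=az=zb=\lambda z$ and $ba=za=bz=\delta z$.*

*Proof.* Keep the notation of Section 3. Since $b$ is of Jordan type, $v=v'\in A_{\lambda',\delta'}(b)$. Interchanging $a$ and $b$ interchanges $\alpha$ with $\beta$ and $z$ with $v$. We have
$$ab=\alpha a+\lambda z=\beta b+\delta'v,\qquad ba=\alpha a+\delta z=\beta b+\lambda'v.\tag{6}$$

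Suppose $ab=ba$. Since $L_a$ and $R_a$ commute, $a(ab)=a(ba)=(ab)a$. Likewise $b$ commutes with $ab$. So $A=\langle a,b,ab\rangle$ is commutative. In characteristic 2, (5) then gives $v=Dv=0$, and symmetrically $z=0$. Thus $ab=\alpha a=\beta b$. Either $ab=0$, or the idempotents $a,b$ are proportional and hence equal.

Suppose $ab\ne ba$. By (6), $(\lambda-\delta)z=(\delta'-\lambda')v\ne0$. So $\lambda\ne\delta$ and $0\neq Fv=Fz\subseteq A_{\lambda,\delta}(a)$. The formulas following (4) become
$$\delta v=\mu v+v^2,\qquad \lambda v=(1-\mu)v+v^2.$$
In the left grading of $a$, $v$ is odd and $v^2$ is even. Hence $v^2=0$, so $z^2=0$, and $\lambda+\delta=1$. Symmetrically $\lambda'+\delta'=1$.

By (6), $\alpha a-\beta b\in Fz$. Taking components with respect to $a$ gives $\alpha=\alpha\beta$ and $\beta c=0$. Symmetrically $\beta=\alpha\beta$, so $\alpha=\beta\in\{0,1\}$.

If $\alpha=\beta=1$, then $c=0$ and $z=b-a$, and (6) gives (a).

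If $\alpha=\beta=0$, then (6) gives $z=ab+ba=v$, and hence $\delta'=\lambda$ and $\lambda'=\delta$. This yields the products in (b). Finally $b\ne z$, because $z^2=0$. So $c\neq0$, and $a,b,z$ form a basis. $\square$

The algebras (a) and (b) are those of [RS1, Examples 2.6].

## References

Numbered statements are cited from the arXiv versions.

[HRS] J. I. Hall, F. Rehren and S. Shpectorov, *Primitive axial algebras of Jordan type*, J. Algebra 437 (2015), 79–115; arXiv:1403.1898.

[RS1] L. Rowen and Y. Segev, *Axes of Jordan type in non-commutative algebras*, arXiv:2108.06992.

[RS2] L. Rowen and Y. Segev, *Axes in non-associative algebras*, Turkish J. Math. 45 (2021), 2366–2381; arXiv:2109.00941.

[RS3] L. Rowen and Y. Segev, *Primitive axial algebras are of Jordan type*, J. Pure Appl. Algebra 227 (2023); arXiv:2111.14164.

[RS4] L. Rowen and Y. Segev, *Structure of primitive axial algebras*, J. Algebra 634 (2023), 512–553; arXiv:2206.04120.

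[RS5] L. Rowen and Y. Segev, *Weakly primitive axial algebras*, arXiv:2408.08606.
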